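\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\res}{{\restriction}}
\newcommand{\LL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\nxt}{\operatorname{next}}

\begin{document}
\title[Measure without Baire, with Woodin cardinals]{Projective Measure Without Projective Baire in the Presence of Woodin Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and every $m\ge n+2$ we construct a generic extension of $M_n$ with $n$ Woodin cardinals in which all projective sets are Lebesgue measurable and the Baire property first fails for a $\Delta^1_{m+1}$ set. The same can be done with the Ramsey property in place of measurability. The main tool is a localized Jensen coding that works over mice with Woodin cardinals.
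\end{abstract}
\maketitle

\section{Introduction}

Infinitely many Woodin cardinals make every projective set Lebesgue measurable and give it the Baire property. We show that no finite number of them prevents the two properties from coming apart. Let $M_n$ be the canonical inner model with $n$ Woodin cardinals, with $M_0=L$. Call a set of reals \emph{definable} if it is definable from an $\omega$-sequence of ordinals. Every projective set is definable.

\begin{thm}\label{main}
Let $n+2\le m<\omega$. Assume there are $n$ Woodin cardinals with a measurable above them; if $n=0$, assume only an inaccessible. Each of the following holds in a generic extension of $M_n$ that satisfies ZFC and has $n$ Woodin cardinals.
\begin{enumerate}
\item[(a)] Every definable set is Lebesgue measurable. Every $\bS^1_m$ set has the Baire property and is completely Ramsey. There is a $\Delta^1_{m+1}$ set $\Gamma\subseteq\omega^\omega$ such that every superperfect tree has branches both in and out of $\Gamma$. In particular, $\Gamma$ lacks the Baire property and is neither Miller nor Laver measurable.
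\item[(b)] Every definable set is completely Ramsey. Every $\bS^1_m$ set is measurable and has the Baire property. Some $\Delta^1_{m+1}$ set is not measurable and lacks the Baire property.
\end{enumerate}
\end{thm}

For $n\geq1$ these models satisfy $\boldsymbol\Pi^1_n$ determinacy \cite{MS}. So no finite level of projective determinacy turns projective measurability into the projective Baire property.

\subsection{Some History}
Solovay \cite{So} made all projective sets regular by collapsing an inaccessible. Measurability of $\bS^1_2$ sets implies their Baire property \cite{Ba,RS}, but Shelah \cite{Sh85} built a model of $\mathrm{ZF}+\mathrm{DC}$ in which all sets are measurable and some set lacks the Baire property. Bagaria and Woodin \cite{BW} separated the two properties for $\boldsymbol\Delta^1_4$ sets, starting from analytic determinacy.

Friedman and Schrittesser \cite{FS} forced over $L$ with a Mahlo cardinal to make all projective sets measurable while a $\Delta^1_3$ set lacks the Baire property. Their conclusion is the case $n=0$, $m=2$ of (a). The last question in \cite[\S1.2]{FS} asks whether regularity properties can be made to fail first at prescribed levels in a model with $n$ Woodin cardinals. They regarded it as far out of reach, because David's trick, which makes their set projective, appeared to conflict already with strong cardinals; see \cite{FSS}.

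Recently Hoffelner and M\"uller \cite{HM} and Hoffelner \cite{Ho} forced over $M_n$ to make the $\bS^1_{n+2}$ sets measurable and give them the Baire property, together with a $\Delta^1_{n+3}$ wellorder of the reals. This answers an instance of the question in which all the properties fail at the same level. Their extensions preserve $\omega_1^{M_n}$, which rules out measurability of all projective sets. Theorem~\ref{main} separates the properties from each other, at every level the question allows for the failure.

\subsection{What Remains Open}
The question of \cite{FS} concerns arbitrary lists of tree forcings and levels. We settle it only for the patterns in Theorem~\ref{main}. In particular, our method does not give a model in which the Baire property outlasts another property. The question also assumes just $n$ Woodin cardinals. We use the measurable above them in order to quote Fact~\ref{facts}.

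\section{Notation and Preliminaries}

\subsection{Mice}
Let $K=M_n$ and let $\kappa$ be the least inaccessible of $K$. Cardinal notation refers to $K$ unless we say otherwise. Fix a $\Coll(\omega,\kappa^+)$-extension $V^*$ of $K$, taken inside $V$ if $n>0$.

For premice see \cite{St10}. We write $N|\gamma$ for the level of height $\gamma$ and $N\|\gamma$ for its passive reduct. If $\mu$ is the largest cardinal of $N$, then $\mu^{+N}$ is the height of $N$. In saying that $N\|\gamma$ is an initial segment of $Q$ we ignore the extender of $Q$ at $\gamma$.

By a \emph{mouse} we mean a countable, sound, $n$-small, $\Pi_n$-iterable premouse without Woodin cardinals. For $n=0$ this is just a countable level of $L$. We use the following results of Steel, Martin and Woodin; see \cite[\S\S1--4]{St95}, and \cite{MS,St09} for the trees.

\begin{fct}\label{facts}
\begin{enumerate}
\item Being a mouse is $\Pi^1_{n+1}$ in the codes.
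\item A countable premouse without Woodin cardinals that embeds elementarily into a proper level of $K$ is a mouse.
\item Let $P$ and $Q\lhd K$ be mice that agree below $\mu$ and have $\rho_\omega\le\mu$. Suppose no extender on either sequence has critical point ${<}\mu$ and index ${\ge}\mu$. Then $P\unlhd Q$ or $Q\unlhd P$.
\item There are trees in $K$ that project to the universal $\Sigma^1_{n+1}$ set and its complement in every extension of $K$ by a poset of size at most $\kappa^+$. Such extensions are $\Sigma^1_{n+1}$-correct.
\end{enumerate}
\end{fct}

By (4), $\Sigma^1_{n+2}$ statements are absolute among the generic extensions of $K$ inside $V^*$. Call a countable premouse \emph{locally iterable} if each of its proper levels without Woodin cardinals is a mouse.

\begin{lem}\label{lineup}
Let $N$ be locally iterable, of height a limit of limit ordinals. Let $\mu$ be a cardinal of $N$ such that $N$ has no inaccessible below $\mu$. Let $Q\lhd K$ be a mouse with $Q\|\mu=N\|\mu$ and $\rho_\omega(Q)\le\mu$. Then either $Q$ is a proper level of $N$, or $N\|\mu^{+N}$ is an initial segment of $Q$.
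\end{lem}
\begin{proof}
An extender with critical point ${<}\mu$ and index ${\ge}\mu$ would make its critical point inaccessible in $N\|\mu$, hence in $N$. The levels of $N$ that have largest cardinal $\mu$ and project to $\mu$ are cofinal in $\mu^{+N}$, and they are mice. Compare each with $Q$ by Fact~\ref{facts}(3).
\end{proof}

Call $K|\theta$ \emph{suitable} if it is passive, $\theta$ is a limit of limit ordinals, and $\kappa$ is its largest cardinal.

\begin{lem}\label{cond}
Let $K|\theta$ be suitable and $\lambda<\kappa$ an infinite cardinal. Let $R$ be the collapse of the $\Sigma_1$-hull of $\lambda\cup\{z\}$ in $K|\theta$, and suppose this hull contains $K|\kappa$. Then $R\lhd K$.
\end{lem}
\begin{proof}
By Fact~\ref{facts}(2), $R$ is locally iterable. Its only inaccessible is its largest cardinal. Choose $Q\lhd K$ with largest cardinal $\lambda$, projecting to $\lambda$, such that $R\in Q$. By Lemma~\ref{lineup} and induction on the cardinals $\mu\ge\lambda$ of $R$, each $R\|\mu^{+R}$ is an initial segment of $Q$. Finally, $K$ is passive at the height of $R$, since $R$ does not satisfy $\mathrm{ZFC}^-$.
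\end{proof}

\begin{lem}\label{nonew}
Let $\mu<\kappa$ be an infinite cardinal. Every mouse $P\in V^*$ that properly extends $K\|\mu$ and has $\rho_\omega(P)\le\mu$ is a level of $K$.
\end{lem}
\begin{proof}
Otherwise the collapse forces that there is a counterexample. In $K$, take an elementary submodel of a large $V_\Theta$ that has size $\mu$, includes $\mu+1$, and contains the trees of Fact~\ref{facts}(4). Let $\bar N$ be its transitive collapse and $\xi=\mu^{+\bar N}$.

For every $\bar N$-generic $h$ for the image of $\Coll(\omega,\kappa^+)$, the model $\bar N[h]$ contains a counterexample $P$ in its own sense. The trees show that $P$ really is a mouse. Compare it with a level $Q\lhd K$ that has largest cardinal $\mu$, projects to $\mu$, and contains $\bar N$. Since $\bar N\notin\bar N[h]$, we get $P\lhd Q$. So $P$ is a level of $K$, and it has height at least $\xi$.

Hence the least level of $K$ of height ${\ge}\xi$ that projects to $\mu$ lies in every $\bar N[h]$. By mutual genericity it lies in $\bar N$, where it collapses $\xi$. This is absurd.
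\end{proof}

\subsection{Forcing}
A poset is \emph{small} if it has size less than $\kappa$. A set is \emph{small over} a model $M$ if it belongs to a generic extension of $M$ by a small poset. We use the intermediate model theorem freely, together with two standard consequences of the factor and product lemmas \cite{Je}.

\begin{enumerate}
\item[(F1)] If $M\subseteq V^*$ is an extension of $K$ by a poset of size ${\le}\kappa$, then $V^*$ is a $\Coll(\omega,\kappa^+)$-extension of $M$. So whatever $V^*$ says about elements of $M$ can be expressed in $M$. Moreover, $V^*$ contains $M$-generic filters for all posets of size ${\le}\kappa$.
\item[(F2)] Let $M_0,M_1$ be mutually generic extensions of $M$, and let $M\subseteq M'\subseteq M_1$. If a set of ordinals in $M_1$ is small over $M'$, then it is small over the model $M'\vee M_0$ generated by $M'$ and $M_0$.
\end{enumerate}

\section{Plan of the Proof}

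We collapse $\kappa$ to $\omega_1$ and attach \emph{certificates} to chosen reals $r$. A certificate is a real from which one can decode, using $K$, a generic $c\in2^\kappa$ and witnesses that certain stationary sets depending on $c$ and $r$ have been destroyed. The decoding is a form of Jensen coding \cite{BJW}, and our treatment of singular cardinals is related to Friedman's coding delays \cite{Fr}. The use of a generic $c$, so that certificates do not wellorder the reals they certify, is the idea of coding areas from \cite{FS}.

To be a certificate must be a $\Pi^1_{n+2}$ property. A formula of this complexity cannot single out the initial segments of $K$. It has to consider all locally iterable premice, including those that omit some mice. David's trick \cite{Da} handles wrong models of $V=L$ by coding ordinals above their height. That cannot work here, since a weak premouse may be arbitrarily tall. Instead we make the coded information consist of mice. A wrong premouse then either decodes a mouse that it lacks, or reproduces a collapsed copy of the construction.

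Homogeneity replaces the amalgamation of \cite{Sh84,FS} by a mutual genericity argument, in the spirit of balanced forcing \cite{LZ}. Protecting measurability by working with unbounded reals is Shelah's idea \cite{Sh85,JR}. To raise the level from $n+2$ to $m$ we hide the irregular set behind further quantifiers, and argue as in Steel's forcing with tagged trees \cite{St78}.

\section{Jensen Coding over $M_n$}

\subsection{Payloads}
Let $\nu<\kappa$ be a singular cardinal. Let $\gamma$ be least such that $K|(\gamma+\omega)$ contains a cofinal map from a smaller ordinal into $\nu$. Write $\gamma=\nu^2\cdot\alpha+\nu\cdot\tau+\eta$ with $\tau,\eta<\nu$. The \emph{label} of $\nu$ is the $\tau$-th element of $K$ in the canonical order. It belongs to $K|\nu$, and it is $\emptyset$ if $\tau=0$.

For $u\in\omega\times2$ and $c\in2^{\le\kappa}$, let $S_u(c)$ be the set of singular cardinals $\nu\le\operatorname{lh}(c)$ whose label is $(u,t)$ for some $t\subseteq c$. A \emph{$u$-payload of length $\sigma$} is a pair $(c,h)$ where $c\in2^\sigma$ and $h$ is an injective regressive function with domain $S_u(c)\cap\sigma$.

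For cardinals $\sigma<\sigma'<\kappa$ there is an injective regressive map on the singular cardinals in $(\sigma,\sigma']$ with values ${\ge}\sigma$. This follows by induction on $\sigma'$. At a limit $\sigma'$, which is singular, cut the interval along a club of type $\operatorname{cf}\sigma'$, and reserve one block of values for the limit points of that club. Consequently, if $\sigma\notin S_u(c)$, then $(c,h)$ can be extended along any $c'\supseteq c$ whose length is a successor cardinal.

\subsection{Records and the Decoding Rules}
A \emph{record at $\lambda$} is a set $y\subseteq\lambda$ coding the $\Sigma_1$ theory, with parameters from $\lambda$, of a pair $(R,x)$ with these properties:
\begin{itemize}
\item $R$ is a passive premouse without Woodin cardinals, in which $\lambda$ is an infinite cardinal but not the largest;
\item $x=(c,h,s,z)\in R$, and $R$ is the $\Sigma_1$-hull of $\lambda\cup\{x\}$.
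\end{itemize}
We code by G\"odel pairing, so that for cardinals $\mu<\lambda$ the set $y\cap\mu$ is the part of the theory with parameters from $\mu$. Put $R(y)=R$, $s(y)=s$ and $\delta(y)=\lambda^{+R}$, and let $|y|$ be the height of $R$. We say that $y$ \emph{carries} $(c\res\lambda,h\res\lambda)$. The record is \emph{true} if $R\lhd K$. In that case $y\in K|(|y|+\omega)$ and $y\notin R$.

For a sequence $t$ of records at $\lambda$, let $\xi(t)$ be the supremum of $\lambda$ and the ordinals $|y|+\omega$ for $y$ in $t$. A \emph{string at $\lambda$} is a sequence $t$ of true records at $\lambda$ such that $\delta(t(\zeta))\ge\xi(t\res\zeta)$ for all $\zeta$.

The following two rules recover a string from the strings at smaller cardinals. We state them for $K$, and apply them in other premice by relativizing.

\emph{Successor rule.} For $\zeta<\lambda^{++}$ let $e_\zeta\colon\lambda^+\to\zeta+1$ be the least surjection. If $y$ is a record at $\lambda$ and $\delta=\delta(y)$, its \emph{report} on $\zeta$ is
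\[
y[\zeta]=s(y)_\delta\bigl(\operatorname{otp}(\zeta\cap e_\zeta[\delta])\bigr),
\]
or $\emptyset$ if this is undefined. From a string at $\lambda$ we decode the $\zeta$-th entry at $\lambda^+$ as the set of $i<\lambda^+$ such that $i\in y[\zeta]$ for all sufficiently late $y$ in the string.

\emph{Singular rule.} Let $\lambda$ be singular and $\lambda\le\xi<\lambda^+$. Let $P_{\lambda,\xi}$ be the least level that contains a surjection $\lambda\to\xi$ and a witness that $\lambda$ is singular. Consider functions that assign to each successor cardinal $\mu<\lambda$ an ordinal below $\mu^+$. Let $f_{\lambda,\xi}$ be the least such function that eventually dominates all those in $P_{\lambda,\xi}$.

Given strings $s_\mu$ for $\mu<\lambda$ and a string $t$ at $\lambda$, let $\nxt_t(\mu)$ be the first $y$ in $s_\mu$ with $|y|>f_{\lambda,\xi(t)}(\mu)$, if there is one. We decode the entry following $t$ as the set of $i<\lambda$ that belong to $\nxt_t(\mu)$ for all large successor cardinals $\mu<\lambda$.

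\subsection{Witnesses}
Let $R$ be either $K|\kappa$, or a level of $K$ whose only inaccessible is its largest cardinal. Let $\kappa^R$ be $\kappa$ in the first case and that cardinal in the second. The next two notions are defined simultaneously, by recursion on the height of $R$.

\begin{dfn}\label{system}
A \emph{system over $R$ from $\lambda$}, indexed by $B\subseteq\omega\times2$, is a family of strings $t_{u,\mu}$, for $u\in B$ and cardinals $\mu\in[\lambda,\kappa^R)$ of $R$, such that:
\begin{enumerate}
\item[(S1)] $\xi(t_{u,\mu})=\mu^{+R}$;
\item[(S2)] for $\mu>\lambda$, each entry of $t_{u,\mu}$ is the one decoded in $R$ from its earlier entries and the strings $t_{u,\nu}$, $\nu<\mu$;
\item[(S3)] there are $c$ and $h_u$ ($u\in B$) such that each record in $t_{u,\mu}$ carries $(c\res\mu,h_u\res\mu)$, and this is a $u$-payload in $R$;
\item[(S4)] the family $(t_{u,\mu})_{u\in B}$ is witnessed at every $\xi<\mu^{+R}$.
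\end{enumerate}
Given strings $(t_u)_{u\in B}$ at $\lambda$, let $B'$ be the set of $u$ such that $t_u$ has an initial segment $t'_u$ of nonzero limit length with $\xi(t'_u)=\xi$. The family is \emph{witnessed at $\xi$} if either $B'$ is empty, or there are $R\lhd K$ with $\rho_1(R)\le\lambda$ and $\lambda^{+R}=\xi$, and a system over $R$ from $\lambda$, indexed by $B'$ and definable over $R$, with $t_{u,\lambda}=t'_u$.
\end{dfn}

A witness for $\xi$ lies below the first level that collapses $\xi$. So the recursion is legitimate, and every level of $K$ in which $\xi$ has size $\lambda$ computes the notion correctly. Shrinking $B$ preserves both notions.

\subsection{The Conditions}
The rest of this section takes place in $K$. Let $\beta$ be $\omega$ or a successor cardinal below $\kappa$, and let $B\subseteq\omega\times2$.

\begin{dfn}
A condition in the \emph{lane} $\mathbb Q(\beta,B)$ consists of a cardinal $\sigma<\kappa$ (its \emph{length}), an \emph{area} $c\in2^\sigma$, and functions $h_u$ for $u\in B$. It also has, for $u\in B$ and cardinals $\lambda\in[\beta,\kappa)$, strings $s_{u,\lambda}$ at $\lambda$ of length ${<}\lambda^+$ and sets $D_{u,\lambda}$, all empty for $\lambda\ge\sigma$. We require:
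\begin{enumerate}
\item[(C1)] $(c,h_u)$ is a $u$-payload, $\sigma\notin S_u(c)$, and each record in $s_{u,\lambda}$ carries $(c\res\lambda,h_u\res\lambda)$.
\item[(C2)] The family $(s_{u,\lambda})_{u\in B}$ is witnessed at every $\xi$.
\item[(C3)] Let $\lambda>\beta$ be singular, and compute $\nxt$ from the strings $s_{u,\mu}$. If $t^\frown\langle y\rangle$ is an initial segment of $s_{u,\lambda}$, then $\nxt_t(\mu)=y\cap\mu$ for all large $\mu$. If $t=s_{u,\lambda}$, then $\nxt_t(\mu)$ is undefined for all large $\mu$.
\item[(C4)] $D_{u,\lambda}$ is a subset of $\operatorname{dom}s_{u,\lambda^+}$ of size at most $\lambda$.
\end{enumerate}
We put $q\le p$ if the area, the functions $h_u$ and the strings of $q$ end-extend those of $p$, each $D^q_{u,\lambda}$ includes $D^p_{u,\lambda}$, and every new record $y$ in $s^q_{u,\lambda}$ satisfies
\[
y[\zeta]=s^p_{u,\lambda^+}(\zeta)\cap\delta(y)\qquad\text{for all }\zeta\in D^p_{u,\lambda}.
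\]
\end{dfn}

A \emph{frame} is a family $F=(\beta_j,B_j)_{j\in J}$ in $K$ with $J\subseteq\kappa$ and $j<\beta_j$. It is \emph{bounded} if $J$ is bounded in $\kappa$, and \emph{full} if every $B_j$ is $\omega\times2$. Let $\LL_F$ be the product of the lanes $\mathbb Q(\beta_j,B_j)$ with support bounded in $\kappa$. It has size at most $\kappa$. A product of two such posets is again of this form, after renaming lanes. We write $C_j\in2^\kappa$ for the generic area of lane $j$. By density, these areas are pairwise distinct.

Call $p\in\LL_F$ \emph{flat with bound $\sigma$} if $\sigma$ is a successor cardinal, the support of $p$ is $J\cap\sigma$, and all these lanes have length $\sigma$. By extending payloads, we can extend any condition to a flat one with arbitrarily large bound.

\subsection{Extending Conditions}
Let $p$ be flat with bound $\sigma$, let $K|\theta$ be suitable, and let $z\in K|\theta$ be a tuple whose components include $p$ and $K|\kappa$. Let $X^\lambda$ be the $\Sigma_1$-hull of $\lambda\cup\{z\}$ in $K|\theta$. For each lane $j<\sigma$ and $u\in B_j$, let $a_{j,u}\subseteq\kappa$ code the $\Sigma_1$ theory of $K|\theta$ with ordinal parameters ${<}\kappa$ and the constant $(c,h_u,(s_{u,\lambda})_\lambda,z)$, where the first three components come from lane $j$ of $p$.

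The \emph{step} $p^+$ is obtained from $p$ as follows. For each such $j,u$ and each cardinal $\lambda\in[\beta_j,\sigma)$, append $a_{j,u}\cap\lambda$ to $s_{u,\lambda}$, and add $X^\lambda\cap\operatorname{dom}s_{u,\lambda^+}$ to $D_{u,\lambda}$.

\begin{lem}\label{step}
The step $p^+$ is a condition extending $p$. The record appended at $\lambda$ has $\delta=X^\lambda\cap\lambda^+$.
\end{lem}
\begin{proof}
Fix $j,u,\lambda$ and put $a=a_{j,u}$. Since $j<\lambda$, the hull $X^\lambda$ is also generated by $\lambda$ and the constant. Moreover $\lambda\in X^\lambda$: otherwise the least ordinal of $X^\lambda$ above $\lambda$ would be an inaccessible ${\le}\sigma$. So $X^\lambda$ contains and includes $s_{u,\lambda}$ and $D_{u,\lambda}$, and $X^\lambda\cap\lambda^+$ is an ordinal $\delta>\xi(s_{u,\lambda})$.

By Lemma~\ref{cond}, $y=a\cap\lambda$ is a true record. It has $\delta(y)=\delta$ and carries the right payload. For $\zeta\in D_{u,\lambda}$ we have $X^\lambda\cap\zeta=\zeta\cap e_\zeta[\delta]$, so $y[\zeta]=s_{u,\lambda^+}(\zeta)\cap\delta$. No new initial segment of limit length appears, so (C2) persists.

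Now let $\lambda$ be singular, $t=s_{u,\lambda}$ and $f=f_{\lambda,\xi(t)}$. For large $\mu<\lambda$ we have $f\in X^\mu$, so $f(\mu)<|a\cap\mu|$. By (C3) for $p$, no old record at such a $\mu$ has height above $f(\mu)$. Hence $\nxt_t(\mu)=y\cap\mu$ for large $\mu$. Finally, $\mu\mapsto|y\cap\mu|$ is definable from $y$ over $K|(|y|+\omega)$, so $f_{\lambda,|y|+\omega}$ eventually dominates it. This gives (C3) for $p^+$.
\end{proof}

Since $z$ is arbitrary, a generic filter gives at each $\lambda\ge\beta_j$ a string $t$ with $\xi(t)=\lambda^+$, and every index of the string at $\lambda^+$ eventually enters $D_{u,\lambda}$. Thus \emph{the generic strings of lane $j$ form a system over $K|\kappa$ from $\beta_j$.}

\subsection{Limits of Sequences}

\begin{thm}\label{chain}
\begin{enumerate}
\item If $\beta$ is an infinite cardinal and $\beta\le\beta_j$ for all $j$, then $\LL_F$ adds no $\beta$-sequences of ordinals.
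\item Let $F$ be bounded, $u_0\in\omega\times2$, $t_0\in 2^{<\kappa}$ and $p\in\LL_F$. Suppose that, in each lane $j$ with $u_0\in B_j$, the area of $p$ is incompatible with $t_0$. Then $p$ forces that the set of cardinals with label $(u_0,t_0)$ is stationary in $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1), we are given $p$ and open dense sets $E_i$ for $i<\beta$; put $\tau=0$. In case (2), we are given a name $\dot E$ for a club; put $\beta=\omega$, and let $\tau$ be the index of $(u_0,t_0)$ in the canonical order.

Choose a level that projects to $\kappa$ and contains $K|\kappa$, $\LL_F$, $p$, and the sequence $(E_i)$ or the relation $q\Vdash\gamma\in\dot E$. Let $\theta^*$ be the next multiple of $\kappa^2$ above its height. Let $x$ be the tuple of all these objects together with $\theta^*$ and $\tau$. Put
\[
\theta_i=\theta^*+\kappa\cdot\tau+\omega^2\cdot(1+i)\qquad(i\le\beta).
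\]
Each $K|\theta_i$ is suitable. Let $X_i^\lambda$ be the $\Sigma_1$-hull of $\lambda\cup\{x\}$ in $K|\theta_i$. These hulls increase continuously with $i$.

We define conditions $p_i$, starting from $p_0=p$ and taking unions at limits. Given $p_i$, let $\sigma_{<i}$ be the supremum of $\beta$ and the earlier bounds. Let $p'_i$ be the least flat extension of $p_i$ whose bound $\sigma_i$ exceeds $\sup(X_i^{\sigma_{<i}}\cap\kappa)$ and which lies in $E_i$. In case (2) we ask instead that it force a specific ordinal in $(\sigma_{<i},\sigma_i)$ into $\dot E$. Let $p_{i+1}$ be the step from $p'_i$ with $\theta=\theta_{i+1}$ and $z=(p'_i,K|\kappa,x)$. The condition $p'_i$ is $\Sigma_1$-definable over $K|\theta_{i+1}$ from $x$ and $i$. So for $\lambda\ge\beta$ the hull used in this step is $X^\lambda_{i+1}$.

It suffices to show that at each limit $\iota\le\beta$ the union $q$ of the earlier conditions is a condition. It then extends all of them. In case (2), $q$ forces $\sigma=\sup_{i<\iota}\sigma_i$ into $\dot E$, and we shall see that $\sigma$ has the required label.

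For cardinals $\lambda\in[\beta,\sigma]$ let $\pi_\lambda\colon R_\lambda\to K|\theta_\iota$ be the inverse of the collapse of $X^\lambda_\iota$. By Lemma~\ref{cond}, $R_\lambda\lhd K$. Since the recursion is $\Sigma_1$, the sequence $(\pi_\lambda^{-1}(p_i))_{i<\iota}$ is definable over $R_\lambda$. Also, $\pi_\lambda$ restricts to a fully elementary map into $K|\kappa$.

\emph{Verification of (C1).} By the choice of the bounds, $X_\iota^\sigma\cap\kappa=\sigma$. So $\sigma$ is regular in $R_\sigma$, while $(\sigma_i)_{i<\iota}$ singularizes it definably over $R_\sigma$. The height of $R_\sigma$ has the form $\sigma^2\cdot\alpha+\sigma\cdot\tau+\omega^2\cdot\iota$. Hence the label of $\sigma$ is $\emptyset$ in case (1) and $(u_0,t_0)$ in case (2). In both cases $\sigma\notin S_u(c)$ for the area $c$ of any lane $j$ and any $u\in B_j$. The rest of (C1), and (C4), are immediate.

Fix a lane $j$. By Lemma~\ref{step}, for $\beta_j\le\lambda<\sigma$ and every $u\in B_j$,
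\begin{equation}\label{height}
\xi(s^q_{u,\lambda})=X_\iota^\lambda\cap\lambda^+=\lambda^{+R_\lambda}.
\end{equation}

\emph{Verification of (C3).} Only the clause for $t=s^q_{u,\lambda}$ with $\lambda\le\sigma$ needs an argument. The level $P_{\lambda,\xi(t)}$ is higher than $R_\lambda$. This follows from \eqref{height} if $\lambda<\sigma$, and from the regularity of $\sigma$ in $R_\sigma$ if $\lambda=\sigma$. The function $\mu\mapsto\xi(s^q_{u,\mu})$, for $\mu<\lambda$, is definable over $R_\lambda$. So $f_{\lambda,\xi(t)}$ eventually dominates it, as required.

\emph{Verification of (C2).} Let $\beta_j\le\lambda<\sigma$, $R=R_\lambda$ and $\pi=\pi_\lambda$. Below $\lambda^{+R}$, (C2) is inherited from the $p_i$. We show that $R$ is a witness at $\lambda^{+R}$. For cardinals $\mu\in[\lambda,\kappa^R)$ of $R$, put
\[
t_{u,\mu}=\bigcup_{i<\iota}\pi^{-1}\bigl(s^{p_i}_{u,\pi(\mu)}\bigr).
\]
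This family is definable over $R$, and $t_{u,\lambda}=s^q_{u,\lambda}$. Its records are true, because $R\lhd K$.

Every element of $X^\lambda_\iota$ belongs to $X_i^{\pi(\mu)}$ for all large $i$, and $\pi(\mu)<\sigma_i$ for all large $i$. Applied to ordinals below $\pi(\mu)^+$, this and Lemma~\ref{step} give (S1). Applied to indices $\zeta$ of $t_{u,\mu^+}$, it shows that $\pi(\zeta)$ enters $D_{u,\pi(\mu)}$. By elementarity, all late records $y$ in $t_{u,\mu}$ then report $t_{u,\mu^+}(\zeta)\cap\delta(y)$ on $\zeta$. As $\delta(y)$ tends to $\mu^{+R}$, we obtain (S2) at successor cardinals.

Finally, (S2) at singular cardinals, (S3) and (S4) follow by elementarity from (C3), (C1) and (C2) for the $p_i$.
\end{proof}

\subsection{Factoring}
For a successor cardinal $\beta<\kappa$, let $F^\beta$ result from $F$ by replacing each $\beta_j$ with $\max(\beta_j,\beta)$. For $p\in\LL_F$, let $p^\beta$ result from $p$ by erasing all strings and sets $D$ at cardinals below $\beta$. We call this \emph{raising}.

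A \emph{track} is a pair $v=(j,u)$ with $u\in B_j$. Let $F-v$ and $p-v$ result by deleting $u$ from lane $j$. We use the same notation for generic filters.

\begin{lem}\label{factor}
Let $H$ be $\LL_F$-generic over a model containing $K$.
\begin{enumerate}
\item $H^\beta$ is generic for $\LL_{F^\beta}$. The quotient forcing that adds $H$ is $\beta$-linked and is equivalent to a poset of size at most $\beta^+$.
\item $H-v$ is generic for $\LL_{F-v}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $q\le p^\beta$, then $q$ together with the part of $p$ below $\beta$ is a condition extending $p$. Indeed, (C3) at cardinals above $\beta$ is insensitive to changes below $\beta$. So raising is a projection.

The same combination shows that two conditions of the quotient are equivalent if they have the same strings and sets $D$ below $\beta$. If they have just the same strings there, they are compatible: unite the sets $D$. Fewer than $\beta$ lanes start below $\beta$, so GCH gives the two bounds.

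(2) Let $v=(j,u)$ and let $p$ be a step. In lane $j$, the strings of $p$ at any one cardinal all have the same value of $\xi$. Suppose $q\le p-v$ is flat. Restore to $q$ the track $v$ of $p$, extending its payload along the area of $q$. Initial segments of limit length that are new in $q$ reach higher than the strings of $v$, so (C2) holds. The result is a condition below $p$ that restricts to $q$. Since steps are dense, (2) follows.
\end{proof}

\begin{cor}\label{pres}
Let $H$ be $\LL_F$-generic over $K$, and let $g$ be generic over $K[H]$ for a small poset. Then $\kappa$ is inaccessible in $K[H][g]$.

Suppose further that $F$ is bounded. Let $c\in2^\kappa\cap K[H][g]$ have all its proper initial segments in $K$, and assume $c\ne C_j$ whenever $u\in B_j$. Then $S_u(c)$ is stationary in $K[H][g]$.
\end{cor}
\begin{proof}
For each successor cardinal $\beta<\kappa$, the model $K[H]$ is a $\beta^+$-cc extension, by a poset of size ${\le}\beta^+$, of a model with no new $\beta$-sequences. So $\kappa$ is inaccessible in $K[H]$, and hence in $K[H][g]$.

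For the second claim, choose a proper initial segment $t_0$ of $c$ that is incompatible with all the relevant $C_j$. Apply Theorem~\ref{chain}(2), and recall that small forcing preserves stationary subsets of $\kappa$.
\end{proof}

\section{Localization}

A \emph{test model} is a locally iterable passive premouse $N\models\mathrm{ZFC}^-$ that has a largest cardinal and no inaccessible cardinal. Every $K|\lambda^+$ with $\lambda<\kappa$ is a test model in $V^*$.

Let $r\in2^\omega$, and let $w=(w_k)_{k<\omega}$, where each $w_k$ is a countable transfinite sequence of subsets of $\omega$. The \emph{run} of $(r,w)$ in a test model $N$ proceeds through the cardinals $\lambda$ of $N$ in increasing order.

At $\lambda$, and for each $k$, it builds a sequence $t$ of records, continuing as long as $\xi(t)<\lambda^{+N}$. If $\lambda=\omega$, the next \emph{candidate} is the next entry of $w_k$. Otherwise it is obtained by the decoding rules of $N$, from $t$ and the sequences already built for $k$. A candidate $y$ is \emph{accepted} if it is a record at $\lambda$ such that $R(y)\lhd N$ and $\delta(y)\ge\xi(t)$. If a candidate is missing or is not accepted, the construction for this $k$ stops.

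A candidate $y$ \emph{exposes} $N$ if it is a record at $\lambda$ such that $R(y)$ is a mouse having $N\|\lambda^{+N}$ as an initial segment. The outcome at $\lambda$ is determined as follows.
\begin{enumerate}
\item If the construction stops, for some $k$, at a candidate that exposes $N$, the run ends in success.
\item Otherwise, if it stops for some $k$, the run fails.
\item Otherwise we check that there are $c\in2^\lambda$ and functions $h_k$ such that $(c,h_k)$ is a $(k,r(k))$-payload in $N$, and every record accepted for $k$ at any $\mu\le\lambda$ carries $(c\res\mu,h_k\res\mu)$. If so, the run goes on. If not, it fails.
\end{enumerate}
We say that $(r,w)$ \emph{passes} $N$ if the run does not fail. Let $\Psi(r,w)$ state that $(r,w)$ passes every test model.

Apart from exposure, the run is a recursion along $N$ with arithmetical steps. Exposure and being a test model are $\Pi^1_{n+1}$. Hence $\Psi$ is $\Pi^1_{n+2}$. We call a real coding $w$ a \emph{certificate} for $r$ if $(r,w)$ passes every test model in $V^*$ of height less than $\kappa$.

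\begin{lem}\label{sound}
Let $r,w\in V^*$, and suppose $(r,w)$ passes $K|\lambda^+$ for every infinite cardinal $\lambda<\kappa$. Then $K[r,w]$ contains some $c\in2^\kappa$ whose proper initial segments lie in $K$, together with an injective regressive function on $S_{(k,r(k))}(c)$ for each $k$.
\end{lem}
\begin{proof}
By Lemma~\ref{nonew}, no candidate exposes any $K|\lambda^+$. So all these runs are completed. They extend one another and can be carried out in $K[r,w]$. Take the unions of the payloads.
\end{proof}

\begin{thm}\label{local}
Let $H\in V^*$ be $\mathbb Q(\omega,\omega\times2)$-generic over $K$, and let $r\in2^\omega\cap V^*$. Let $w_k$ be the generic string at $\omega$ for $u=(k,r(k))$. Then $w$ is a certificate for $r$, and the $c$ of Lemma~\ref{sound} is the generic area.
\end{thm}
\begin{proof}
Fix a test model $N$ of height ${<}\kappa$. We prove the following claim by induction on the height of $R$.

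\emph{Let $(t_{u,\mu})$ be a system over $R$ from $\lambda$, whose index set contains every $(k,r(k))$. Assume that $R$ is $K|\kappa$, or that $R$ projects to $\lambda$ and is not a proper level of $N$. Suppose $\lambda$ is a cardinal of $N$ and $N\|\lambda=R\|\lambda$. Suppose also that the run has reached $\lambda$ with payloads that agree with the system, and that its candidates at $\lambda$ are the successive entries of the strings $t_{(k,r(k)),\lambda}$. Then the run does not fail.}

The theorem follows by applying the claim to the generic system over $K|\kappa$ from $\omega$.

Let $\mu\ge\lambda$ be a cardinal of both $N$ and $R$ with $N\|\mu=R\|\mu$. Suppose the run has reproduced the strings of the system at all cardinals in $[\lambda,\mu)$. Put $\xi=\mu^{+N}$. Then $N\|\xi$ is an initial segment of $R$, by Lemma~\ref{nonew} if $R=K|\kappa$ and by Lemma~\ref{lineup} otherwise. Since $\mu$ is not inaccessible in $N$, we get $\mu<\kappa^R$. Also $\xi\le\mu^{+R}$.

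As long as $\xi(t)<\xi$, the decoding rules give the same result in $N$ as in $R$. So the candidates at $\mu$ are the entries of the strings $t_{u,\mu}$. Those of height less than $\xi$ are accepted. If one of height at least $\xi$ is reached, it exposes $N$, and we are done. Otherwise no construction stops, and the payload check succeeds by (S3).

If $\xi=\mu^{+R}$, the run has reproduced the strings at $\mu$. We continue with the next cardinal of $N$, if there is one. The assumptions on $\mu$ also persist at limit cardinals.

If $\xi<\mu^{+R}$, then for each $k$ the accepted sequence $t$ satisfies $\xi(t)=\xi$. It has limit length, because $N\|\xi\models\mathrm{ZFC}^-$. By (S4) there is a system over some $R'\lhd R$ from $\mu$ that starts with these sequences and has $\mu^{+R'}=\xi$. The level $R'$ projects to $\mu$. It is not a proper level of $N$, since it would collapse $\xi$ there. The induction hypothesis for $R'$ finishes the proof.
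\end{proof}

\section{Extension and Amalgamation}

We now work in $V^*$. All models below have the form $K[y]$ with $y$ a bounded subset of $\kappa$, unless they are displayed as generic extensions.

\subsection{Coded Extensions}

\begin{dfn}\label{coded}
Let $N=M[y]$, and let $\Lambda\in N$ be a subset of $2^\omega$. We call $(N,\Lambda)$ a \emph{coded extension} of $M$ if there are a full bounded frame $F$, an $M$-generic $H\subseteq\LL_F$, and a partial function $\rho\in N$ from the lanes of $F$ to $\Lambda$, such that:
\begin{enumerate}
\item $y$ is small over $M[H]$;
\item $y$ is small over $M[H-v]$ for every unselected track $v$.
\end{enumerate}
Here the \emph{selected} tracks are those of the form $(j,(k,\rho(j)(k)))$. We say that $H$ \emph{presents} the extension. A model is \emph{tame} if, with some $\Lambda$, it is a coded extension of $K$.
\end{dfn}

A small extension is a coded extension, with the empty frame. By Lemma~\ref{factor}, if $H$ presents an extension then so does $H^\beta$.

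\begin{lem}\label{rigid}
Let $(M,\Lambda)$ be a coded extension of $K$. If $r,w\in M$ and $(r,w)$ passes every $K|\lambda^+$ with $\lambda<\kappa$, then $r\in\Lambda$.
\end{lem}
\begin{proof}
Let $H$ and $\rho$ be as in Definition~\ref{coded}, and let $c\in M$ be given by Lemma~\ref{sound}. By Fodor's lemma, every $S_{(k,r(k))}(c)$ is nonstationary in $M$. By Corollary~\ref{pres}, $c=C_j$ for a unique $j$.

Unless $\rho(j)=r$, some track $v=(j,(k,r(k)))$ is unselected. Then $M$ lies in a small extension of $K[H-v]$. By Corollary~\ref{pres}, $S_{(k,r(k))}(c)$ is stationary in that extension, a contradiction.
\end{proof}

\begin{lem}\label{tame}
Let $M$ be tame and $F$ any frame. Then $\LL_F$ forces over $M$ that $\kappa$ is inaccessible. For each $\lambda<\kappa$ and all large $\beta$, the poset $\LL_{F^\beta}$ adds no subsets of $\lambda$ to $M$.
\end{lem}
\begin{proof}
Let $M\subseteq K[H_0][g]$, where $H_0$ is generic for a frame and $g$ for a small poset. It suffices to consider filters $H$ that are generic over $K[H_0][g]$. Then $H_0\times H$ is generic for a frame, so the first claim follows from Corollary~\ref{pres}.

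Now let $\beta$ exceed $\lambda$ and the size of the poset for $g$, and let $H\subseteq\LL_{F^\beta}$. The model $K[H_0][g][H]$ is a $\beta^+$-cc extension of $K[H_0^\beta\times H]$, by a forcing whose conditions can be taken from $K$. So each subset of $\lambda$ has a name that is a subset of $K$ of size ${\le}\beta$. By Theorem~\ref{chain}(1) this name is in $K$. Thus a subset of $\lambda$ in $M[H]$ lies in $K[H_0][g]\cap M[H]=M$.
\end{proof}

\begin{lem}\label{closure}
Let $M$ be tame and let $(N,\Lambda)$ be a coded extension of $M$.
\begin{enumerate}
\item If $(N',\Lambda')$ is a coded extension of $N$, then $(N',\Lambda\cup\Lambda')$ is a coded extension of $M$.
\item If $N_0$ is mutually generic with $N$ over $M$, for a poset of size ${\le}\kappa$, then $(N_0\vee N,\Lambda)$ is a coded extension of $N_0$.
\item If a real $x\in N$ is small over $M$, then $(N,\Lambda)$ is a coded extension of $M[x]$.
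\end{enumerate}
\end{lem}
\begin{proof}
Let $N=M[y]$ be presented by $H$. The model $N[H]$ is a generic extension of $N$, and some condition forces that $H$ is a presentation. So by (F1) we may choose $H$ such that $N[H]$ is mutually generic, over $N$, with any given extension of $N$ by a poset of size ${\le}\kappa$.

(1) Let $H'$ present $N'=N[y']$, and make $N[H]$ mutually generic with $N'[H']$ over $N$. Then $H\times H'$ is $M$-generic. By (F2), $y$ is small over $M[H][H']$ and $y'$ is small over $N[H][H']$. So $(y,y')$ is small over $M[H\times H']$. The same argument applies after an unselected track has been deleted from $H$ or from $H'$.

(2) Make $N[H]$ mutually generic with $N_0\vee N$ over $N$. Then $N[H]$ and $N_0$ are mutually generic over $M$. By (F2), $H$ presents $N_0\vee N$ over $N_0$.

(3) Raise $H$ until $M[H]$ has no new subsets of the small poset that adds $x$, using Lemma~\ref{tame}. Then $H$ is generic over $M[x]$. Since $x\in M[y]$, the set $y$ remains small over $M[x][H]$, and over $M[x][H-v]$ for unselected $v$.
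\end{proof}

\subsection{Stages}
Put $e=m-n-2$. We treat both parts of Theorem~\ref{main} at once.

For part (a), the \emph{space} is $\omega^\omega$, and a tree is \emph{thin} if it is finitely branching. For part (b), the space is $2^\omega$, and a tree is \emph{thin} if for some $k$ it has at most $(l+2)^k$ nodes on each level $l$. A point is \emph{wild over $M$} if it is not a branch of any thin tree in $M$. A real $z$ is \emph{fresh over $M$} if $K[z]$ contains some $c\in2^\kappa\setminus M$ whose proper initial segments lie in $K$. Elements of $M$ are neither wild nor fresh over $M$.

\begin{lem}\label{wild}
\begin{enumerate}
\item If $N_0,N_1$ are mutually generic over $M$, then any element of $N_1$ that is wild (fresh) over $M$ is wild (fresh) over $N_0$.
\item If $M$ is tame and $x$ is small over $M$, then reals fresh over $M$ are fresh over $M[x]$.
\item Let $x$ be random over $M$ in part (a), and Mathias over $M$ in part (b). Then every point wild over $M$ is wild over $M[x]$.
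\end{enumerate}
\end{lem}
\begin{proof}
(1) For freshness, use $N_0\cap N_1=M$. For wildness, suppose $(b_0,b_1)$ forces that $\dot c$ is a branch of a thin tree $\dot T$, where $\dot T$ belongs to the first factor and $\dot c$ to the second. In $M$, decide the levels of $\dot T$ along a descending sequence below $b_0$, having first fixed $k$ in part (b). This yields a thin tree in $M$, and $b_1$ forces that $\dot c$ is a branch of it.

(2) A small poset adds no new element of $2^\kappa$ all of whose proper initial segments are old.

(3) Every thin tree in $M[x]$ is included in a thin tree from $M$. In part (a) this holds because random forcing is $\omega^\omega$-bounding. In part (b) the Laver property gives, in $M$, at most $l+2$ possibilities for level $l$, and we take their union.
\end{proof}

A \emph{node of depth $d\le e$} is a sequence $(c,\ell,z_1,\dots,z_d)$, where $c$ is a point of the space, $\ell\in2$, and the $z_i$ are reals. Its \emph{children} are its extensions of depth $d+1$. Nodes of depth $0$ are \emph{roots} and nodes of depth $e$ are \emph{leaves}. We identify leaves with elements of $2^\omega$ by a recursive coding.

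Given a set $\Gamma$ of points and a set $\Phi$ of nodes of positive depth, we assign truth values as follows. The root $(c,1)$ is \emph{true} if $c\in\Gamma$, and $(c,0)$ is true if $c\notin\Gamma$. A node of positive depth is true if it is not in $\Phi$. All other nodes are \emph{false}.

\begin{dfn}
A \emph{stage} is a tuple $s=(M_s,\Lambda_s,\Gamma_s,\Phi_s)$ such that:
\begin{itemize}
\item $(M_s,\Lambda_s)$ is a coded extension of $K$, and $\Gamma_s,\Phi_s\in M_s$;
\item every element of $\Lambda_s$ is a true leaf and has a certificate in $M_s$;
\item no false node has a false child.
\end{itemize}
We put $t\le s$ if each component of $t$ includes the corresponding component of $s$, and:
\begin{itemize}
\item $(M_t,\Lambda_t)$ is a coded extension of $M_s$;
\item every point of $\Gamma_t\setminus\Gamma_s$ is wild over $M_s$;
\item the last coordinate of every node in $\Phi_t\setminus\Phi_s$ is fresh over $M_s$.
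\end{itemize}
\end{dfn}

This relation is transitive, by Lemma~\ref{closure}(1). If $t\le s$, then nodes in $M_s$ have the same truth value in $t$ as in $s$. If $x$ is small over $M_s$, then $s[x]=(M_s[x],\Lambda_s,\Gamma_s,\Phi_s)$ is a stage below $s$.

Representing each model by a set that generates it, we regard the stages as a poset $\mathbb S\in V^*$, definable from parameters in $K$. Let $\bG\subseteq\mathbb S$ be generic over $V^*$. Put
\[
\mathbb R^*=\bigcup_{s\in\bG}\mathbb R\cap M_s,\qquad \cN=K(\mathbb R^*),\qquad\Gamma=\bigcup_{s\in\bG}\Gamma_s,\qquad\Phi=\bigcup_{s\in\bG}\Phi_s .
\]
We write $s\Vdash\varphi$ if $s$ forces that $\cN\models\varphi$. By density, every small poset in any $M_s$ with $s\in\bG$ has an $M_s$-generic filter in $\cN$, and every cardinal below $\kappa$ is collapsed by a real in $\mathbb R^*$.

\subsection{Homogeneity}

\begin{lem}\label{union}
Let $t_0,t_1\le s$, and suppose $M_{t_0}$ and $M_{t_1}$ are mutually generic over $M_s$. Then
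\[
t_0\vee t_1=(M_{t_0}\vee M_{t_1},\ \Lambda_{t_0}\cup\Lambda_{t_1},\ \Gamma_{t_0}\cup\Gamma_{t_1},\ \Phi_{t_0}\cup\Phi_{t_1})
\]
is a stage below both $t_0$ and $t_1$.
\end{lem}
\begin{proof}
By Lemma~\ref{closure}(2), it is a coded extension of each $M_{t_i}$. The points and nodes that $t_{1-i}$ adds to $\Gamma_s$ and $\Phi_s$ satisfy the wildness and freshness requirements over $M_{t_i}$, by Lemma~\ref{wild}(1). In particular they do not belong to $M_{t_i}$. So the nodes of $M_{t_i}$ keep their truth values. The remaining requirements follow.
\end{proof}

\begin{lem}\label{decide}
Each stage $s$ decides every statement about $\cN$ whose parameters are reals of $M_s$ or elements of $K$. The decision is uniformly definable in $M_s$. Consequently $\mathbb R^*$ is the set of reals of $\cN$, and $\kappa=\omega_1^{\cN}$.
\end{lem}
\begin{proof}
Suppose $t_0,t_1\le s$ force opposite answers. By (F1), the fact that $t_i$ is a stage below $s$ forcing its answer can be expressed in $M_{t_i}$. This model is a generic extension of $M_s$, so the fact is forced by a condition over $M_s$. We may therefore replace $t_0,t_1$ by mutually generic copies. This contradicts Lemma~\ref{union}.

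Definability follows from (F1). Every real of $\cN$ is definable in $\cN$ from a real of some $M_s$ with $s\in\bG$ and an element of $K$. Hence it lies in $M_s$.
\end{proof}

\subsection{Dependent Choice}

\begin{lem}\label{dc}
$\cN\models\mathrm{DC}$.
\end{lem}
\begin{proof}
It suffices to consider a relation $A$ on the reals. Suppose $s$ forces that every real has an $A$-successor, where $A$ is defined from parameters in $M=M_s$. Let $x_0\in M$. We find $t\le s$ that contains an $A$-chain starting at $x_0$.

Given $s'\le s$ and $x\in M_{s'}$, some $s''\le s'$ contains an $x'$ with $s''\Vdash xAx'$. By (F1), $M_{s'}$ contains a \emph{plan} for this. A plan consists of a full bounded frame $F$, a condition $q\in\LL_F$, an $\LL_F$-name for a small poset, and names for $s''$, $x'$ and a selection function. These are such that every $M_{s'}$-generic $H'*g$ with $q\in H'$ yields $s''$ and $x'$ as required, with $H'$ presenting $M_{s''}$ over $M_{s'}$.

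Let $F^*$ be the full frame with $J=\kappa$ and each $\beta_j$ as small as possible. Let $H\times G$ be $M$-generic for $\LL_{F^*}\times\Coll(\omega,{<}\kappa)$. By Lemma~\ref{tame}, $\kappa$ is inaccessible in $M[H]$ and regular in $M[H][G]$. We define stages $s_l$ with models $M_l=K[y_l]$, reals $x_l$, and ordinals $\gamma_l,\alpha_l<\kappa$, such that
\[
M_l\subseteq W_l:=M[H\res\gamma_l][G\res\alpha_l].
\]
Start with $s_0=s$ and $\gamma_0=\alpha_0=0$.

Given $s_l$ and $x_l$, take the least plan in $K[y_l]$, with frame $F$ and condition $q$. By genericity there are a bounded set $I_l\subseteq[\gamma_l,\kappa)$ in $K$, and a bijection in $K$ between $I_l$ and the lanes of $F$, under which the payloads of $H$ extend those of $q$. Choose them with the least possible strict bound $\gamma_{l+1}$, and then canonically.

For large $\beta$, the bijection turns $(H\res I_l)^\beta$ into an $M_l$-generic filter on $\LL_{F^\beta}$ that contains $q^\beta$. The rest of the plan consists of the quotient below $q$ and a small poset, so it is small. Hence it has a generic filter in $M_l[H\res I_l][G\res[\alpha_l,\alpha_{l+1})]$ for some $\alpha_{l+1}<\kappa$. Making the least choices, we obtain $s_{l+1}$, $x_{l+1}$, and a selection function on $I_l$.

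Let $y$ code the whole construction, and let $\gamma=\sup_l\gamma_l$ and $\alpha=\sup_l\alpha_l$. Both are less than $\kappa$. The construction from step $l$ on does not consult earlier coordinates of $H$ or $G$, so
\begin{equation}\label{tail}
y\in M_l[H\res[\gamma_l,\gamma)][G\res[\alpha_l,\alpha)]\qquad\text{for every }l.
\end{equation}
Let $t$ have the model $M[y]$, and let its other components be the unions of those of the $s_l$. We claim that, for large $\beta$, the filter $(H\res\gamma)^\beta$ and the union of the selection functions present $t$ over $M$.

Clause (1) of Definition~\ref{coded} follows from \eqref{tail}. For clause (2), let $v$ be an unselected track in a lane $j\in[\gamma_l,\gamma_{l+1})$. If $j\in I_l$, the plan ensures that $y_{l+1}$ is small over $M_l[(H\res I_l)^\beta-v]$. If $j\notin I_l$, we use that $y_{l+1}$ is small over $M_l[(H\res I_l)^\beta]$. In either case, (F2) shows that $y_{l+1}$ is small over
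\[
W_l\bigl[(H\res[\gamma_l,\gamma_{l+1}))^\beta-v\bigr].
\]
By \eqref{tail} for $l+1$ and (F2), $y$ is small over the extension of this model by $H\res[\gamma_{l+1},\gamma)$. That extension is a small extension of $M[(H\res\gamma)^\beta-v]$. This proves the claim.

The same argument applies over each $M_l$. The other requirements on stages and on their order pass to unions. So $t\le s_l$ for all $l$, and $t$ forces that $(x_l)_{l<\omega}\in M_t$ is an $A$-chain.
\end{proof}

\section{Proof of the Main Theorem}

Let $g$ be generic over $V^*[\bG]$ for $\Coll(\omega_1,\mathbb R)^{\cN}$. The final model is $\cN[g]$. It satisfies ZFC. By Lemma~\ref{dc} it has the same reals and the same $\omega$-sequences of ordinals as $\cN$. By homogeneity, its definable sets of reals belong to $\cN$.

The model $\cN[g]$ lies between $K$ and an extension of $K$ by a poset smaller than the least Woodin cardinal. So it is itself such an extension, and the Woodin cardinals of $K$ remain Woodin in it. It remains to verify the statements about sets of reals in $\cN$.

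\subsection{All Definable Sets Are Regular}

\begin{lem}\label{allsets}
In $\cN$, every set of reals is Lebesgue measurable in part (a), and completely Ramsey in part (b).
\end{lem}
\begin{proof}
Let $X=\{x:\varphi(x)\}$, where $\varphi$ has parameters from $K$ and from the reals of $M_s$, with $s\in\bG$. Let $x\in\mathbb R^*$ be random over $M_s$ in part (a), and Mathias over $M_s$ in part (b).

Choose $t\le s$ in $\bG$ with $x\in M_t$. By Lemmas~\ref{closure}(3) and~\ref{wild}, $t\le s[x]$. So $s[x]\in\bG$. By Lemma~\ref{decide}, there is a formula $\varphi^*$ with parameters in $M_s$, independent of $x$, such that
\begin{equation}\label{solovay}
x\in X\iff M_s[x]\models\varphi^*(x).
\end{equation}

The arguments of Solovay \cite{So} and Mathias \cite{Ma} now apply. In part (a), almost every real of $\cN$ is random over $M_s$. On these reals, $X$ agrees with a Borel set representing the Boolean value of $\varphi^*$. In part (b), we may assume that a given Mathias condition lies in $M_s$. Take a pure extension that decides $\varphi^*$, and a Mathias real below it. All infinite subsets of this real that contain the stem are again generic, so they form a homogeneous neighborhood for $X$.
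\end{proof}

\subsection{The Irregular Set}

\begin{lem}\label{truth}
In $\cN$, a leaf $r$ is true if and only if $\exists w\,\Psi(r,w)$. Any other node is true if and only if it has a false child.
\end{lem}
\begin{proof}
The reals of $\cN$ are a directed union of $\Sigma^1_{n+2}$-elementary submodels of the reals of $V^*$. So $\cN$ computes test models and exposure correctly. Its test models have height less than $\kappa$, and they include all the $K|\lambda^+$ with $\lambda<\kappa$. Thus certificates satisfy $\Psi$ in $\cN$. Conversely, if $\Psi(r,w)$ holds in $\cN$, then by Lemma~\ref{rigid} $r$ belongs to some $\Lambda_s$ with $s\in\bG$, and so $r$ is true.

Let $r\in M_s$ be a true leaf, and assume without loss of generality that $\omega_1^K$ is countable in $M_s$. Take an $M_s$-generic $H$ for the single lane $\mathbb Q(\omega,\omega\times2)$, and let $w$ be the certificate from Theorem~\ref{local}. The real $w$ belongs to $M_s[H-v]$ for every track $v$ that is not selected by $r$. Hence
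\[
t=(M_s[w],\Lambda_s\cup\{r\},\Gamma_s,\Phi_s)
\]
is a stage below $s$. By density, every true leaf has a certificate in $\cN$.

False nodes have no false children, by the definition of a stage. Let $\eta\in M_s$ be a true node that is not a leaf. After a small extension we may assume that $M_s$ contains a true leaf $r$. Form $t$ as above. The real $z=(r,w)$ is fresh over $M_s$, because $K[z]$ contains the generic area. Adding $\eta^\frown z$ to $\Phi_t$ gives a stage below $s$. So $\eta$ acquires a false child, by density.
\end{proof}

By downward induction on $d$, truth of nodes of depth $d$ is $\Sigma^1_{n+3+e-d}$. For roots this is $\Sigma^1_{m+1}$. Since $c\in\Gamma$ exactly when $(c,1)$ is true, and $c\notin\Gamma$ exactly when $(c,0)$ is true, the set $\Gamma$ is $\Delta^1_{m+1}$.

Suppose $c$ is small and wild over $M_s$. Then both $s[c]$ and the result of adding $c$ to its $\Gamma$-component are stages below $s$. The first forces $c\notin\Gamma$ and the second forces $c\in\Gamma$.

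In part (a), a generic branch through a superperfect tree from $M_s$ is wild over $M_s$. So, by density, every superperfect tree in $\cN$ has branches both in and out of $\Gamma$. A set that is comeager in some nonempty open set includes the branches of a superperfect tree. Hence $\Gamma$ lacks the Baire property.

In part (b), Cohen and random reals over $M_s$ are wild. So $\Gamma$ and its complement both meet every nonmeager Borel set and every Borel set of positive measure. Hence $\Gamma$ is not measurable and lacks the Baire property.

\subsection{The Levels Below the Irregular Set}

\begin{lem}\label{retag}
Let $1\le d\le e+1$. Suppose $s$ and $s'$ are stages with the same model, the same $\Lambda$, and the same false nodes of depth ${\ge}d$. Then they force the same $\Sigma^1_{m+1-d}$ statements about reals of that model.
\end{lem}
\begin{proof}
We use downward induction on $d$. For $d=e+1$ this is $\Sigma^1_{n+2}$ absoluteness.

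Let $d\le e$, and suppose $s\Vdash\exists y\,\psi(y)$ with $\psi\in\Pi^1_{m-d}$. Choose $t\le s$ and $y\in M_t$ such that $t\Vdash\psi(y)$. Put
\[
t'=\bigl(M_t,\ \Lambda_t,\ \Gamma_{s'},\ \Phi_{s'}\cup\{\eta\in\Phi_t:\eta\text{ has depth}>d\}\bigr).
\]
Every node of depth ${\ge}d$ that is true in $t$ is true in $t'$. This applies to the leaves in $\Lambda_t$, and to the parents of the newly added false nodes. So $t'$ is a stage below $s'$.

The stages $t$ and $t'$ have the same false nodes of depth ${\ge}d+1$. By induction and Lemma~\ref{decide}, $t'\Vdash\psi(y)$. By Lemma~\ref{decide} again, $s'\Vdash\exists y\,\psi(y)$.
\end{proof}

\begin{lem}\label{low}
Let $s\in\bG$, and let $\varphi$ be a $\Sigma^1_m$ formula with parameters in $M_s$. Let $x\in\mathbb R^*$ be small over $M_s$. Then $\cN\models\varphi(x)$ if and only if $s[x]\Vdash\varphi(x)$.
\end{lem}
\begin{proof}
For $e=0$ this is $\Sigma^1_{n+2}$ absoluteness, so assume $e\ge1$. Write $\varphi(x)$ as $\exists y\,\psi(x,y)$ with $\psi\in\Pi^1_{m-1}$. For $t\le s$ with $x\in M_t$, put
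\[
t^-=\bigl(M_t,\ \Lambda_t,\ \Gamma_s,\ \Phi_s\cup\{\eta\in\Phi_t:\eta\text{ has depth}\ge2\}\bigr).
\]
This is a stage, as in the previous proof. By Lemmas~\ref{closure}(3) and~\ref{wild}(2), $t^-\le s[x]$. By Lemma~\ref{retag} with $d=2$, the stages $t$ and $t^-$ force the same $\Pi^1_{m-1}$ statements.

Suppose $\cN\models\varphi(x)$. Choose $t\le s$ in $\bG$ containing $x$ and a witness $y$. Then $t^-\Vdash\psi(x,y)$, so $s[x]\Vdash\varphi(x)$ by Lemma~\ref{decide}.

Conversely, suppose $s[x]\Vdash\varphi(x)$. Choose $t\le s$ in $\bG$ with $x\in M_t$. Choose also $t_1\le s[x]$ and $y\in M_{t_1}$ with $t_1\Vdash\psi(x,y)$. As in Lemma~\ref{decide}, we may take $M_{t_1}$ mutually generic with $M_t$ over $M_s[x]$. By Lemma~\ref{union}, $t^-\vee t_1$ is a stage forcing $\psi(x,y)$. Put
\[
t^*=\bigl(M_t\vee M_{t_1},\ \Lambda_t\cup\Lambda_{t_1},\ \Gamma_t,\ \Phi_t\cup\{\eta\in\Phi_{t_1}:\eta\text{ has depth}\ge2\}\bigr).
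\]
By freshness, no node of $\Phi_t\setminus\Phi_s$ lies in $M_{t_1}$, and no node of $\Phi_{t_1}\setminus\Phi_s$ lies in $M_t$. So the nodes of $M_t$ keep their truth values from $t$, and the true nodes of positive depth in $M_{t_1}$ stay true. Together with Lemmas~\ref{closure}(2) and~\ref{wild}(1), this shows that $t^*$ is a stage below $t$.

The stage $t^*$ has the same false nodes of depth ${\ge}2$ as $t^-\vee t_1$. By Lemma~\ref{retag}, $t^*\Vdash\psi(x,y)$. Hence $t\Vdash\varphi(x)$, and $\cN\models\varphi(x)$.
\end{proof}

By Lemmas~\ref{low} and~\ref{decide}, if $X$ is $\bS^1_m$ then \eqref{solovay} holds for every $x\in\mathbb R^*$ that is small over $M_s$. This includes all Cohen, random and Mathias reals over $M_s$. The arguments of Solovay and Mathias therefore show that every $\bS^1_m$ set has the Baire property, is measurable, and is completely Ramsey. The proof of Theorem~\ref{main} is complete.\qed

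\end{document}
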